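\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Blast and splash in a cold gas]{Blast and splash in a cold hard-point gas with arbitrarily weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infinite gas of point masses on the line, initially at rest at Poisson positions, in which one particle is kicked. Collisions are elastic, except that the first impact on each particle carries an arbitrarily weak noise conserving momentum and energy. We prove the Taylor--von Neumann--Sedov law: both fronts advance like $t^{2/3}$. We also prove that a gas filling a half-line reflects all of the energy, at a polynomial rate. For the gas without noise, where these laws remain open, we disprove one of two conjectures of Chakraborti, Dhar and Krapivsky and show that the other can fail only if the front is ballistic. The main tool is a bound on the phase-space density which requires no ergodicity.
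\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model description}
Consider point particles on the line with masses $m_k$, positions $x_k(t)$ and velocities $v_k(t)$. The index $k$ runs over $\mathbb Z$ in the {\em blast} problem and over $\{0,1,2,\dots\}$ in the {\em splash} problem. For $k\neq0$, let $k^*$ be the neighbor of $k$ that is closer to $0$. The initial positions $a_k$ increase with $k$, we have $a_0=0$, and the gaps $g_k=|a_k-a_{k^*}|$ are independent exponential variables of mean one. Particle $0$ starts with velocity $1$ and all others start at rest. The total momentum is thus $p=m_0$ and the total energy is $E=m_0/2$.

Particles move freely between collisions. Particle $k\ne0$ is set in motion at a time $T_k$, when $k^*$ strikes it with some speed $u_k$. We call this collision the {\em first impact} on $k$, and we put $T_0=0$. All other collisions are deterministic and elastic.

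At its first impact, particle $k$ stores a small random part $J_k$ of the collision energy. It gives this energy back when it sets the next particle in motion. Precisely, let $\eta_k$ be uniform on $[0,\eps]$, independent of each other and of the gaps, and let $J_0=0$. Momentum is conserved, and the pair separates with the relative speed $w_k$ determined by
\begin{equation}\label{eq:rule}
\mathcal E_k=\tfrac12\mu_ku_k^2+J_{k^*},\qquad J_k=\eta_k\mathcal E_k,\qquad \tfrac12\mu_kw_k^2=(1-\eta_k)\mathcal E_k,
\end{equation}
where $\mu_k=m_km_{k^*}/(m_k+m_{k^*})$. The sum of the kinetic and stored energies always equals $E$. For $\eps=0$ this is the elastic hard-point gas. Our aim is to find how fast the motion spreads, and where the energy goes, for every small $\eps>0$.

\subsection{Motivating and connected problems}
Gas dynamics predicts that a point explosion in a cold $d$-dimensional gas drives a shock of radius $t^{2/(d+2)}$ \cite{Taylor,Sedov}. Antal, Krapivsky and Redner \cite{AKR} argued that the collision cascade created by one particle follows the same law. On the line they predicted $t^{2/3}$ moving particles and $t^{4/3}$ collisions, and simulations agree closely with the hydrodynamic solution \cite{CGKD}. They also observed that a gas filling a half-space appears to reflect all the energy, and they posed the proof of this as a major challenge.

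Chakraborti, Dhar and Krapivsky \cite{CDK} studied the splash for alternating masses. From a self-similar solution of the Euler equations they predicted a front at distance $t^\delta$, with $\delta=0.6279\ldots<2/3$, and an energy of order $t^{3\delta-2}$ in the half-line $x\ge0$. They also stated two conjectures.
\begin{itemize}
\item[(C1)] Every particle undergoes only finitely many collisions.
\item[(C2)] If particle $0$ is a light particle, it undergoes exactly one collision.
\end{itemize}
They proved (C2) for mass ratios below $1/3$.

The hydrodynamic predictions cannot hold for every elastic gas. With equal masses, one pulse travels forever at constant speed. Holovatch, Kozitsky, Pilorz and Holovatch \cite{HKPH} found infinitely many other mass ratios with a ballistic front, for equidistant initial positions. The results below hold for all bounded mass sequences, including these, as soon as $\eps>0$.

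\subsection{Discussion on shocks in particle systems}
Weak conservative noise is the usual substitute for the unknown ergodicity of Hamiltonian dynamics. Olla, Varadhan and Yau \cite{OVY} used it to derive the Euler equations, for smooth solutions at positive temperature. Fritz and T\'oth \cite{FT} reached the shock regime for a two-component lattice gas with accelerated stirring. Neither method applies here. The ambient temperature is zero, the shock has infinite Mach number, and our noise does not act behind the front. We know of no earlier proof of the Sedov exponent from a particle dynamics.

We do not establish local equilibrium. We show instead that a first impact at speed $u$ spreads the law of the system over a phase volume of order at least $\eps u$, and that later collisions cannot undo this. A fast front would need more phase volume than the energy allows.

The other ingredients have a long history. We use the virial identity as Sideris \cite{Sideris} did for fluids and Illner \cite{Illner} did for hard spheres. We also use the fact that repulsion increases the pairing of the momenta with an expanding vector field. This appears in the theory of billiards \cite{Sinai} and, for Coulomb forces, in the Lyapunov function of Lu and Mattingly \cite{LM}. Projection onto a cone of monotone sequences is familiar from sticky particles \cite{NS}. The rule \eqref{eq:rule} is a small-amplitude variant of the energy exchange of Borgnakke and Larsen \cite{BL}.

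\subsection{Plan of the paper}
Section \ref{sec:main} contains the assumptions and the results. Section \ref{sec:simple} recalls the classical identities and explains the density bound for two particles. Section \ref{sec:general} proves that bound in general. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:ext} describes what remains open.

\section{Set-up and Main results}\label{sec:main}

\begin{assumption}\label{ass}
There are real numbers $d,\Lambda\ge1$ such that

(i) $\Lambda^{-1}(1+|k|)^{d-1}\le m_k\le\Lambda(1+|k|)^{d-1}$ for all $k$;

(ii) $0\le\eps\le\sigma/2$, where $\sigma=(1+2^{d-1}\Lambda^2)^{-1}$.
\end{assumption}

\begin{rem}
The homogeneous gas is the case $d=1$. For $d=2,3$ the masses are those of cylindrical or spherical shells, although the motion is still one-dimensional. The assumption implies that all speeds are at most $\Lambda$, that $\eps\le1/4$, and that
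$$\sigma_k:=\frac{m_{k^*}}{m_k+m_{k^*}}\ge\sigma .$$
\end{rem}

Assumption \ref{ass} is in force throughout. A {\em multiple collision} is an instant at which two gaps vanish.

\begin{prop}\label{prop:exist}
Almost surely there is no multiple collision, and every bounded time interval contains finitely many collisions. The dynamics is therefore defined for all times.
\end{prop}

The particles with $T_k\le t$ form the {\em active block} $B(t)=\{-l(t),\dots,r(t)\}$. We put
$$N=l+r,\qquad R_+=x_r,\qquad R_-=-x_{-l},\qquad \alpha=\frac2{d+2},$$
and we write $\mathcal C(t)$ for the number of collisions up to time $t$.

\begin{thm}[Blast]\label{thm:blast}
Let $\eps>0$. There is a constant $A=A(d,\Lambda,\eps)$ such that almost surely, for all large $t$,
$$A^{-1}t^\alpha\le l(t),\,r(t),\,R_-(t),\,R_+(t)\le At^\alpha,\qquad \mathcal C(t)\ge A^{-1}t^{2\alpha}.$$
Moreover, for each $\rho\in(0,1)$ there is $\kappa>0$ with the following property. Almost surely, for all $t$ outside a set of finite Lebesgue measure,
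\begin{equation}\label{eq:hot}
|v_k(t)-v_{k^*}(t)|\ge\kappa t^{\alpha-1}\quad\text{for all but at most $\rho N(t)$ active $k\neq0$.}
\end{equation}
\end{thm}

Let $E_+(t)$ be the energy, kinetic and stored, of the particles in $x\ge0$.

\begin{thm}[Splash]\label{thm:splash}
Let $\eps>0$. There are an exponent $\delta=\delta(d,\Lambda,\eps)<\alpha$ and an almost surely finite random variable $\Xi$ such that for all $t\ge1$,
$$\Xi^{-1}t^{1/(d+1)}\le R_+(t)\le\Xi t^\delta,\qquad E_+(t)\le\Xi t^{(d+2)\delta-2}.$$
Almost surely every particle has finitely many collisions and a final velocity $v_k^\infty<0$, and $\frac12\sum_km_k(v_k^\infty)^2=E$.
\end{thm}

\begin{rem}
For $d=1$, Theorem \ref{thm:blast} gives the exponent $2/3$ of \cite{AKR}, and it gives their exponent $4/3$ as a lower bound. In particular, the noise affects only a fraction $O(t^{-2/3})$ of the collisions. Estimate \eqref{eq:hot} says that the shock heats the gas: the relative speed of most neighbors is at least of the order of the speed of the front. Theorem \ref{thm:splash} gives total reflection. Its two upper bounds obey the scaling relation of \cite{CDK}, but we do not obtain their value of $\delta$.
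\end{rem}

The next result concerns the unperturbed gas.

\begin{thm}[Elastic gas]\label{thm:elastic}
Let $\eps=0$.

(i) In the blast, $\liminf_{t\to\infty}N(t)/t^\alpha\ge c(d,\Lambda)>0$ almost surely.

(ii) In the splash, almost surely either $\liminf_{t\to\infty}R_+(t)/t>0$, or (C1) holds and all final velocities are negative.

(iii) In the splash, let $m_k=m$ for even $k$ and $m_k=M$ for odd $k$, where $2/5\le m/M<1$. Then (C2) fails with positive probability.
\end{thm}

Part (iii) includes the ratio $1/2$ used in most simulations of \cite{CDK}.

The upper bounds all come from one estimate. A {\em block} is either $\{0\}$ or a set $B=\{-l,\dots,r\}$ with $l\ge0$ and $r\ge1$. Let $n=l+r$. Since the momentum is fixed, the state of $B$ up to translation is a point of
$$\Gamma_B=[0,\infty)^n\times\mathbb R^n,$$
with coordinates $y_k=|x_k-x_{k^*}|$ and $v_k$ for $k\in B\setminus\{0\}$. We write $dz$ and $|\cdot|$ for Lebesgue measure on $\Gamma_B$, and $Z(t)$ for the state of the active block. Define
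$$
W_B=\prod_{k\in B\setminus\{0\}}u_k,\quad h_B=(v_r)_+\quad\text{if } l=0,
$$
$$
W_B=u_{-1}\prod_{k\in B\setminus\{0\}}u_k,\quad h_B=(v_r)_+(v_{-l})_-\quad\text{if } l\ge1,
$$
where $s_\pm=\max(\pm s,0)$.

\begin{prop}\label{prop:density}
Let $\eps>0$ and $K=8/(\eps\sigma^2)$. For every block $B$, every $t\ge0$ and every measurable $F\ge0$,
\begin{equation}\label{eq:density}
\E\big[W_BF(Z(t));\,B(t)=B\big]\le K^n\int_{\Gamma_B}F\,h_B\,dz.
\end{equation}
\end{prop}

Below, $c$ and $C$ denote positive constants depending only on $d$ and $\Lambda$. A subscript $L$ allows dependence on a parameter $L$. The letter $\Xi$ denotes almost surely finite random constants, which may also depend on $\eps$.

\section{The density bound: Intuition from two particles}\label{sec:simple}

\subsection{Two classical identities}
Write $\langle\xi,\zeta\rangle=\sum_km_k\xi_k\zeta_k$, with norm $\|\cdot\|$. Let $J(t)$ be the energy stored at time $t$. It resides in at most two particles, so $J\le2\eps E$ and
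\begin{equation}\label{eq:energy}
E\le\|v(t)\|^2=2E-2J(t)\le2E.
\end{equation}

\begin{lem}\label{lem:classical}
(i) If $\xi_k$ is nondecreasing in $k$, then $\langle\xi,v(t)\rangle$ is nondecreasing in $t$.

(ii) The function $\langle x(t),v(t)\rangle$ is continuous, and its derivative between collisions is $\|v(t)\|^2$.
\end{lem}

\begin{proof}
Any collision of $k$ and $k+1$ transfers a momentum $\lambda>0$ from $k$ to $k+1$. It changes $\langle\xi,v\rangle$ by $\lambda(\xi_{k+1}-\xi_k)$. This is nonnegative in (i), and it is zero for $\xi=x$.
\end{proof}

Integrating (ii) twice gives
\begin{equation}\label{eq:virial}
\sum_km_k\big(x_k(t)^2-a_k^2\big)\ge Et^2 .
\end{equation}
The active particles have total mass at most $C(N+1)^d$ and lie in $[a_{-l-1},a_{r+1}]$. Since $a_k/k\to1$, in the blast we obtain
\begin{equation}\label{eq:lower}
N(t)\ge ct^\alpha\quad\text{for all large $t$, almost surely,}
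\end{equation}
for every $\eps\ge0$. No matching upper bound can follow from Lemma \ref{lem:classical}, because the lemma also holds for the equal-mass pulse.

\subsection{Phase volume created by one impact}
Let $\eps>0$. By \eqref{eq:rule}, $w_k=\bar w\sqrt{1-\eta_k}$, where $\bar w\ge u_k$ is known just before the impact. The derivative in $\eta_k$ has modulus at least $\bar w/2$. Hence, given the past,
\begin{equation}\label{eq:noise}
w_k\ge u_k/2\quad\text{and $w_k$ has a density bounded by }\frac2{\eps u_k}.
\end{equation}

The rest of this subsection is motivation only. Suppose a particle of speed $u$ meets a single target at an exponential distance. The impact time $T$ has density at most $u$, and at a later time $t$ the gap is $y=w(t-T)$. So $(y,w)$ has density at most $2/(\eps w)\le4/(\eps u)$. The law is spread over a volume of order $\eps u$.

If these volumes multiply, then $n$ impacts at speed $u$ need a volume $(c\eps u)^n$. For $d=1$, the states with energy at most $E$ and length $O(n)$ have volume $(Cn^{-1/2})^n$. This suggests $u\lesssim n^{-1/2}$ and $t\gtrsim n^{3/2}$.

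The difficulty is that the outermost pair may collide many times. Its present state does not tell us which past collision was the first impact, so different histories can lead to the same state. The factor $h_B$ in \eqref{eq:density} pays for this multiplicity: each collision that could have been the first impact increases $h_B$ by a definite amount.

\section{The density bound: General case}\label{sec:general}

We first recall some facts about a finite elastic system. In the coordinates $\sqrt{m_k}\,x_k$ it is a billiard in a polyhedral cone.
\begin{itemize}
\item[(F1)] The number of collisions before the first multiple collision, or in all time if there is none, is finite \cite{Galperin,Sinai}.
\item[(F2)] For fixed velocities, the positions that lead to a multiple collision form a null set. Indeed, the unfolded trajectory is a line of fixed direction, and it would have to meet one of countably many subspaces of codimension two.
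\item[(F3)] The elastic flow $\Phi_\tau$ on $\Gamma_B$ preserves $dz$. Let $\Sigma$ be the set of states just after a collision of a given pair. Let $d\F$ be Lebesgue measure on $\Sigma$ multiplied by the separation speed $w$. Then for $F,G\ge0$,
\begin{equation}\label{eq:flux}
\int_0^\infty\!\!\int_\Sigma G(\zeta)F(\Phi_\tau\zeta)\,d\F\,d\tau=\int_{\Gamma_B}F(z)\sum_{\tau>0:\ \Phi_{-\tau}z\in\Sigma}G(\Phi_{-\tau}z)\,dz.
\end{equation}
This is the usual local identity $dz=d\F\,d\tau$ for billiard flows \cite[Chapter 6]{CFS}, summed over the visits to $\Sigma$.
\end{itemize}

Let $B'$ be a block with right end $k\ge1$, and let $\Sigma\subset\Gamma_{B'}$ correspond to the pair $(k^*,k)$. On $\Sigma$ define
$$w=v_k-v_{k^*},\qquad u=v_{k^*}+\frac{m_k}{m_{k^*}}v_k,\qquad \Sigma^*=\{0<u\le2w\}.$$
Then
\begin{equation}\label{eq:out}
v_k=\sigma_k(u+w).
\end{equation}
If the state was produced by a first impact, then $u$ is the impact speed, by conservation of momentum. By \eqref{eq:noise}, such a state lies in $\Sigma^*$.

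\begin{lem}\label{lem:visits}
For almost every $z\in\Gamma_{B'}$,
$$\sum_{\tau>0:\ \Phi_{-\tau}z\in\Sigma^*}u(\Phi_{-\tau}z)\le\sigma^{-1}(v_k(z))_+ .$$
\end{lem}

\begin{proof}
Along the elastic flow the rightmost particle is only hit from the left, so $(v_k)_+$ is nondecreasing. An elastic collision with outgoing state in $\Sigma^*$ raises $v_k$ from $\sigma_k(u-w)$ to $\sigma_k(u+w)$. It therefore raises $(v_k)_+$ by $\sigma_k\min(2w,u+w)\ge\sigma u$. Add these increments along the orbit that ends at $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Until Proposition \ref{prop:exist} is proved, we kill the process at its first multiple collision. Given the history up to time $s$, the nearest undisturbed particles lie at independent exponential distances from the interval swept so far. First impacts therefore occur with intensity $(v_r)_+$ on the right, and with intensity at most $(v_{-l})_-$ on the left.

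We use induction on $n$. For $B=\{0\}$, the space $\Gamma_B$ is a point and $W_B=h_B=1$. Suppose \eqref{eq:density} holds for a block $B$ and all times. Consider the first impact on $k=r+1$ that turns $B$ into $B'=B\cup\{k\}$.

Let $H=(v_{-l})_-$ if $l\ge1$, and $H=1$ otherwise. The impact does not change $H$, and $H$ is nondecreasing along the elastic flow. If $u$ is the impact speed, then
$$W_{B'}=uW_B,\qquad h_B=uH\ \text{ just before the impact},\qquad h_{B'}=(v_k)_+H.$$
The outgoing state $\zeta\in\Sigma^*$ is an affine function of the incoming state $z$ and of $w$. By \eqref{eq:out} and $v_{k^*}=v_k-w$, its Jacobian has modulus $\sigma_k$. This is also true when $k^*=0$, in which case $v_{k^*}$ is not a coordinate. Thus $w\,dz\,dw=\sigma_k^{-1}d\F$.

Use the intensity $u$, the bound \eqref{eq:noise}, the induction hypothesis, and then $u\le2w$. For every $G\ge0$ this gives
\begin{equation}\label{eq:source}
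\begin{aligned}
&\E\big[W_{B'}G(T_k,Z(T_k));\,B(T_k-)=B\big]\\
&\qquad\le K^n\int_0^\infty\!ds\int_{\Gamma_B}\!dz\;h_B\,u^2\,\frac2{\eps u}\int_{u/2}^\infty G(s,\zeta)\,dw\\
&\qquad\le\frac{4K^n}{\eps\sigma}\int_0^\infty\!ds\int_{\Sigma^*}G(s,\zeta)\,uH\,d\F .
\end{aligned}
\end{equation}
Until the next first impact, the state follows $\Phi$. Take $G(s,\zeta)=\mathbf 1_{s\le t}F(\Phi_{t-s}\zeta)$ and apply \eqref{eq:flux}. By Lemma \ref{lem:visits} and the monotonicity of $H$, the right side of \eqref{eq:source} is at most
$$\frac{4K^n}{\eps\sigma}\int_{\Gamma_{B'}}F\sum_{\tau>0:\ \Phi_{-\tau}z\in\Sigma^*}(uH)(\Phi_{-\tau}z)\,dz\le\frac{K^{n+1}}2\int_{\Gamma_{B'}}Fh_{B'}\,dz .$$

An impact on the left is the mirror image, with $H=(v_r)_+$. There is one difference when $k=-1$. Then $h_B=H$, but $W_{B'}=u^2W_B$, so the last line of \eqref{eq:source} is unchanged. Every block is reached from at most two smaller blocks. Adding their contributions completes the induction.
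\end{proof}

We now remove the weight $W_B$. Let $\Omega_L$ be the event that, for all $j\ge1$ and both signs (only $+$ in the splash),
$$|a_{\pm j}|\le2j+L,\qquad g_{\pm1}g_{\pm2}\cdots g_{\pm j}\ge e^{-j-L}.$$
Since $\E g_1=1$ and $\E\log g_1=-0.577\ldots>-1$, the law of large numbers gives $\PP(\bigcup_L\Omega_L)=1$. It is therefore enough to prove almost sure statements on each $\Omega_L$.

\begin{lem}\label{lem:volume}
Let $\eps>0$. For every block $B$ with $n\ge1$, every Borel set $U\subset\Gamma_B$ and every $t>0$,
\begin{equation}\label{eq:fixed}
\PP\big(\Omega_L,\ B(t)=B,\ Z(t)\in U\big)\le C_L(1+t)\Big(\frac{Ct}{\eps n}\Big)^n|U| .
\end{equation}
In the splash, with $B=\{0,\dots,n\}$, we also have
\begin{equation}\label{eq:hitting}
\PP\big(\Omega_L,\ T_{n+1}\le t,\ Z(T_{n+1}-)\in U\big)\le C_L(1+t)^2\Big(\frac{Ct}{\eps n}\Big)^n|U| .
\end{equation}
\end{lem}

\begin{proof}
Between $T_{k^*}$ and $T_k$, the velocity of $k^*$ in the direction of $k$ is nondecreasing. Hence $u_k\ge g_k/(T_k-T_{k^*})$. If the block $B$ has been formed by time $t$, these $n$ time differences add up to at most $2t$. By the inequality of arithmetic and geometric means, on $\Omega_L$,
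$$W_B\ge c_L(1+t)^{-1}\Big(\frac n{2et}\Big)^n .$$
Here the extra factor $u_{-1}$, if present, was bounded below by $g_{-1}/t$. Since $h_B\le\Lambda^2$ on all states that occur, \eqref{eq:fixed} follows from \eqref{eq:density}. For \eqref{eq:hitting}, integrate \eqref{eq:density} over the times in $[0,t]$ against the intensity $v_n\le\Lambda$, and use the same lower bound.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:exist}}
Speeds are bounded, so a bounded time interval contains finitely many first impacts. By (F1) it suffices to exclude multiple collisions. For $\eps=0$, apply (F2) to the particles with $|k|\le n$ and let $n\to\infty$.

Let $\eps>0$. Since $W_{B'}>0$, \eqref{eq:source} shows that the law of the state after each first impact is absolutely continuous with respect to $\F$. The elastic orbit of $\F$-almost every state has no multiple collision. Otherwise, flowing the exceptional states for a short time would contradict (F2). The next impact times on the two sides have bounded intensities. Almost surely they avoid each other and the finitely many elastic collision times. \qed

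\subsection{Proof of Theorem \ref{thm:blast}}
{\em Step 1: a volume estimate.} Fix a block $B$, a set $S\subset B\setminus\{0,\pm1\}$ and $\kappa\in(0,1]$. Let $U_S\subset\Gamma_B$ be defined by
$$\sum_ky_k\le2n+4+2L,\qquad\sum_{k\ne0}m_kv_k^2\le2E,\qquad|v_k-v_{k^*}|\le\kappa n^{-d/2}\ \ (k\in S).$$
On $\Omega_L$ the first two conditions always hold. We claim that
\begin{equation}\label{eq:US}
|U_S|\le C_L\,\kappa^{|S|}(Cn^{-d/2})^n .
\end{equation}

The gaps lie in a simplex of volume at most $C_L(2e)^n$. The indicator of the energy condition is at most $e^n\prod_{k\neq0}\exp(-nm_kv_k^2/2E)$. Integrate the velocities from the ends of the block inward. An index $k\notin S$ contributes at most $C(nm_k)^{-1/2}$. An index $k\in S$ contributes at most $2\kappa n^{-d/2}\le C\kappa(nm_k)^{-1/2}$. Finally,
$$\prod_{k\in B\setminus\{0\}}m_k\ge\Lambda^{-n}(l!\,r!)^{d-1}\ge(cn^{d-1})^n,$$
which proves \eqref{eq:US}.

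{\em Step 2: the upper bound.} There are $n$ blocks with $l+r=n$. By \eqref{eq:fixed} with $S=\emptyset$,
$$\PP(\Omega_L,\ N(t)=n)\le C_L(1+t)\,n\Big(\frac{C_1t}{\eps n^{1+d/2}}\Big)^n .$$
For $n\ge(2C_1t/\eps)^\alpha$ this is at most $C_L(1+t)n2^{-n}$, which is summable over such $n$ and over integers $t\geq1$. Since $N$ is nondecreasing, the Borel--Cantelli lemma gives
\begin{equation}\label{eq:upper}
N(t)\le\bar n(t):=2(2C_1t/\eps)^\alpha\quad\text{for all large }t.
\end{equation}

{\em Step 3: both fronts advance.} Let $D_k(t)=\sum_{i\le k}m_i(a_i-x_i(t))$. By Lemma \ref{lem:classical}(i), $D_k$ is convex in $t$, and $D_k(0)=0$. Fix a large $t$ and write $\bar n=\bar n(t)$. The numbers $b_i=x_i(t)+a_i$ increase with $i$, and $|b_i|\le6\bar n$ on $B(t)$. We have $D_{-l-1}(t)=0$ and $D_r(t)=-pt$. Summation by parts in \eqref{eq:virial} gives
$$Et^2\le pt\,b_r+\sum_{i=-l}^{r-1}D_i(t)(b_{i+1}-b_i)\le6pt\bar n+12\bar n\max_{i\in B(t)}D_i(t)_+ .$$
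Since $\bar n=o(t)$, some $k\in B(t)$ satisfies $D_k(t)\ge c\eps^2\bar n^{d+1}$. By convexity,
\begin{equation}\label{eq:D}
D_k(\lambda t)\ge c\lambda\eps^2\bar n^{d+1}\qquad(\lambda\ge1).
\end{equation}

Suppose $l(\lambda t)\le\bar n$. The active particles with $i\le k$ then have mass at most $C\bar n^d$, and each satisfies $a_i-x_i(\lambda t)\le6\bar n$. So $D_k(\lambda t)\le C\bar n^{d+1}$. If instead $r(\lambda t)\le\bar n$, the same bound follows from
$$D_k(\lambda t)=\sum_{i>k}m_i(x_i(\lambda t)-a_i)-p\lambda t.$$
For a sufficiently large $\lambda=\lambda(d,\Lambda,\eps)$, both cases contradict \eqref{eq:D}. Hence $l(\lambda t)$ and $r(\lambda t)$ exceed $\bar n(t)$. The bounds on $R_\pm$ follow because $R_+/r\to1$ and $R_-/l\to1$.

{\em Step 4: heating.} Call $t$ bad if, with $n=N(t)$, more than $\rho n$ active indices satisfy $|v_k-v_{k^*}|\le\kappa n^{-d/2}$. By \eqref{eq:lower} we need only consider $n\ge4/\rho$ and $t\le Cn^{1+d/2}$. At such a bad time, $Z(t)\in U_S$ for some $S$ with $|S|\ge\rho n/2$. There are at most $n2^n$ pairs $(B,S)$. By \eqref{eq:fixed} and \eqref{eq:US}, the expected measure of these times on $\Omega_L$ is at most
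$$C_L\sum_nn^{d+3}\big(C\kappa^{\rho/2}/\eps\big)^n,$$
which is finite for small $\kappa$. Together with \eqref{eq:upper}, this proves \eqref{eq:hot} after a change of $\kappa$.

{\em Step 5: collisions.} Take $\rho=1/4$ and let $t$ be large. At each time $s\in[t/2,t]$ the gaps add up to at most $3N(s)$, so at most a quarter of them exceed $12$. Hence, for a set of $s\in[t/2,t]$ of measure at least $t/4$, at least $N(s)/2\ge ct^\alpha$ gaps satisfy
$$y_k(s)\le12\quad\text{and}\quad|\dot y_k(s)|\ge\kappa t^{\alpha-1}.$$
Each gap is piecewise linear in time. One linear piece satisfies both conditions for a time at most $12t^{1-\alpha}/\kappa$, and each collision starts at most three pieces. Thus $36\,\mathcal C(t)\,t^{1-\alpha}/\kappa\ge ct^{1+\alpha}$, as required. \qed

\subsection{Proof of Theorem \ref{thm:splash}}
We write $R=R_+$. The rightmost active particle has a positive and nondecreasing velocity, so every $T_k$ is finite.

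Let $\K$ be the closed convex cone of sequences of finite norm with $\xi_0\le\xi_1\le\dots\le0$. These are the velocity profiles that move to the left without colliding. Let $\omega(t)$ be the projection of $v(t)$ onto $\K$. It satisfies
\begin{equation}\label{eq:proj}
\langle v(t),\xi\rangle\le\langle\omega(t),\xi\rangle\quad(\xi\in\K),\qquad\langle v(t),\omega(t)\rangle=\|\omega(t)\|^2 .
\end{equation}
We have $\omega(0)=0$. Also $\omega_k(t)=0$ for $k>N(t)$, since replacing these entries by zero preserves $\K$ and does not increase the distance to $v(t)$. We measure the energy not yet reflected by
$$Q(t)=E-\tfrac12\|\omega(t)\|^2=J(t)+\tfrac12\|v(t)-\omega(t)\|^2 .$$

\begin{lem}\label{lem:Q}
For $0\le s\le t$,
\begin{align}
\|\omega(t)-\omega(s)\|^2&\le2\big(Q(s)-Q(t)\big),\label{eq:Qa}\\
\|v(t)-\omega(s)\|^2&\le2Q(s),\label{eq:Qb}\\
tQ(t)&\le R(t)\Big(p+\sum_km_k|\omega_k(t)|\Big).\label{eq:Qc}
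\end{align}
In particular, $Q$ is nonincreasing.
\end{lem}

\begin{proof}
By \eqref{eq:proj} and Lemma \ref{lem:classical}(i),
$$\langle\omega(t),\omega(s)\rangle\ge\langle v(t),\omega(s)\rangle\ge\langle v(s),\omega(s)\rangle=\|\omega(s)\|^2 .$$
Expanding the squares gives \eqref{eq:Qa} and \eqref{eq:Qb}.

Next we show that $2J\le Q$. This is clear before $T_1$. If $k=N(t)\ge1$, then \eqref{eq:rule}, \eqref{eq:out} and $\mu_k=\sigma_km_k$ give
\begin{equation}\label{eq:stored}
\tfrac12m_kv_k(t)^2\ge\tfrac12\sigma_k\mu_kw_k^2\ge\tfrac\sigma2\mathcal E_k\ge J(t).
\end{equation}
Since $v_k>0\ge\omega_k$, it follows that $Q\ge J+\frac12m_kv_k^2\ge2J$.

Fix $t$. Put $X_k(s)=x_k(s)-R(t)$ for $k\le N(t)$, and $X_k(s)=0$ otherwise. Then $X(t)\in\K$ and $-R(t)\le X_k(0)\le0$. By Lemma \ref{lem:classical}(ii) and conservation of momentum,
$$\langle X(t),v(t)\rangle=-pR(t)+\int_0^t\|v(s)\|^2ds,$$
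while
$$\langle X(t),\omega(t)\rangle\le R(t)\sum_km_k|\omega_k(t)|+\int_0^t\langle v(s),\omega(t)\rangle\,ds .$$
By \eqref{eq:proj}, $\langle X(t),v(t)\rangle\le\langle X(t),\omega(t)\rangle$, and also
$$\langle v(s),\omega(t)\rangle\le\langle\omega(s),\omega(t)\rangle\le2E-Q(s)-Q(t).$$
Therefore $\|v(s)\|^2-\langle v(s),\omega(t)\rangle\ge Q(s)+Q(t)-2J(s)\ge Q(t)$. Integration proves \eqref{eq:Qc}.
\end{proof}

We follow the system on dyadic scales. For $j\ge0$ put
$$t_j=T_{2^j+1},\qquad Q_j=Q(t_j-),\qquad\Delta_j=Q_{j-1}-Q_j,\qquad q_j=\sum_{i=-1}^j2^{i-j}Q_i,$$
with $Q_{-1}=E$. Just before $t_j$ we have $N=2^j$. The next lemma improves the Sedov bound by replacing $E$ with $q_j$.

\begin{lem}\label{lem:slow}
Almost surely, $t_j\ge c\,\eps\,2^{j(1+d/2)}q_j^{-1/2}$ for all large $j$.
\end{lem}

\begin{proof}
Let $n=2^j$ be large. We have $E/2n\le q_j\le2E$. Fix one of the $j+3$ values $q=2^{1-i}E$, $0\le i\le j+2$. Let $\tau=b\eps n^{1+d/2}q^{-1/2}$, where $b\le1$ will be chosen below. Note that $\tau\le Cn^{(3+d)/2}$. We bound the volume available to $Z(t_j-)$ on the event
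$$\Omega_L\cap\{q_j\le q,\ t_j\le\tau\}.$$

{\em Velocities.} For $-1\le i<j$ and all times $s$,
$$\sum_{k>2^i}m_kv_k(s)^2\le2Q_i\le2^{j-i+1}q .$$
For $i=-1$ the first inequality is \eqref{eq:energy}. For $i\ge0$ the sum vanishes before $t_i$, and afterwards we apply \eqref{eq:Qb} with $\omega(t_i-)$. Summing over the ranges $2^i<k\le2^{i+1}$ gives
\begin{equation}\label{eq:ellipsoid}
\sum_{k=1}^nm_k(k/n)^2v_k(s)^2\le8q .
\end{equation}
This ellipsoid has volume at most
$$C^n\prod_{k=1}^n\frac nk\Big(\frac q{nm_k}\Big)^{1/2}\le\big(Cq^{1/2}n^{-d/2}\big)^n .$$

{\em Gaps.} By \eqref{eq:ellipsoid} and Minkowski's inequality, at time $t_j$,
$$\sum_{i=1}^nm_i(i/n)^2(x_i-a_i)^2\le8q\tau^2\le8n^{d+2}.$$
If $k\geq1$ and $x_k<0$, then $|x_i-a_i|\ge|x_k|$ for all $i\le k$. Hence $x_k\ge-Cn(n/k)^{1+d/2}$. Also $x_0\ge-\tau\ge-Cn^{2+d/2}$ and $x_n=a_{n+1}\le4n$. It follows that
$$\sum_{i=k}^ny_i=x_n-x_{k-1}\le Cn(n/k)^{1+d/2}\qquad(1\le k\le n).$$
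Summing over dyadic ranges of $k$ gives $\sum_k(k/n)^{2+d/2}y_k\le Cn$. This simplex has volume
$$\frac{(Cn)^n}{n!}\Big(\frac{n^n}{n!}\Big)^{2+d/2}\le C^n .$$

By \eqref{eq:hitting}, the event has probability at most $C_Ln^{d+3}(Cb)^n$. Choose $b$ so that $Cb\le1/2$, and sum over $q$ and $j$. By the Borel--Cantelli lemma only finitely many of these events occur. Taking $q\in[q_j,2q_j]$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:freeze}
Let $\eps\ge0$. If $\liminf_{t\to\infty}R(t)/t=0$, then every particle has finitely many collisions and a negative final velocity.
\end{lem}

\begin{proof}
Each sum $\sum_{i\le k}m_iv_i(t)$ is bounded and nonincreasing in $t$. So every $v_k(t)$ has a limit $v_k^\infty$. These limits are nondecreasing in $k$ because the order is preserved, and they tend to zero by \eqref{eq:energy}. Thus $v_k^\infty\le0$. Whenever $v_k^\infty<v_{k+1}^\infty$, the pair $(k,k+1)$ eventually stops colliding.

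Suppose that some limit vanishes, and let $k_0$ be the first such index. From some time on, the particles $i\ge k_0$ form an isolated system that contains the front. Let $p'$ be its momentum and $E'>0$ its total energy. By \eqref{eq:stored}, its kinetic energy is at least $E'/2$. The sums $S_k=\sum_{k_0\le i\le k}m_iv_i$ decrease to zero, so they are nonnegative. Summation by parts and Lemma \ref{lem:classical}(ii), applied to this system, give
$$p'R(t)\ge p'R(t)-\sum_{k=k_0}^{N(t)-1}S_ky_{k+1}=\sum_{i\ge k_0}m_ix_iv_i\ge E't-O(1).$$
This contradicts the hypothesis.

So all $v_k^\infty$ are negative, and $v_k^\infty<v_{k+1}^\infty$ for infinitely many $k$. Every particle eventually belongs to an isolated finite elastic system, to which (F1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:splash}]
The increment of $\omega$ between $t_{i-1}-$ and $t_i-$ is supported on particles of total mass at most $C2^{id}$. (For $i=0$ the increment starts at time zero.) By \eqref{eq:Qa} and the Cauchy--Schwarz inequality,
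\begin{equation}\label{eq:back}
\sum_km_k|\omega_k(t_j-)|\le C\sum_{i=0}^j2^{id/2}\Delta_i^{1/2}.
\end{equation}
For large $j$ we have $R(t_j)\le2^{j+2}$. Combine \eqref{eq:Qc}, \eqref{eq:back} and Lemma \ref{lem:slow}, and use $d\ge1$:
$$Q_j\le\frac C\eps\,q_j^{1/2}\Big(2^{-j/2}+\sum_{i=0}^j2^{-(j-i)/2}\Delta_i^{1/2}\Big).$$
The Young and Cauchy--Schwarz inequalities then give, for all large $j$,
\begin{equation}\label{eq:recursion}
Q_j\le\frac{q_j}8+\frac C{\eps^2}\Big(2^{-j}+\sum_{i=0}^j2^{-(j-i)/2}\Delta_i\Big).
\end{equation}

Let $\lambda=2^\beta\in(1,5/4]$ and $Y_n=\sum_{j=0}^n\lambda^jQ_j$. Summing a geometric series, and summing by parts, we find
$$\sum_{j=0}^n\lambda^jq_j\le\frac83(Y_n+E),\qquad\sum_{j=0}^n\lambda^j\Delta_j\le E+(\lambda-1)Y_n .$$
Multiply \eqref{eq:recursion} by $\lambda^j$ and sum. Since $5/4<\sqrt2$,
$$Y_n\le\Xi+\tfrac13Y_n+C\eps^{-2}(\lambda-1)Y_n .$$
Take $\beta=c\eps^2$, with $c$ so small that the last coefficient is at most $1/3$. Then $Y_n$ is bounded, so $Q_j\le q_j\le\Xi2^{-\beta j}$. Lemma \ref{lem:slow} now gives $2^j\le\Xi t_j^\delta$, where
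$$\delta=\frac2{d+2+\beta}<\alpha .$$
Hence $N(t)$ and $R(t)$ are at most $\Xi t^\delta$.

For $t_j\le t<t_{j+1}$, the argument for \eqref{eq:back}, with one more increment, gives $\sum_km_k|\omega_k(t)|\le\Xi2^{j(d-\beta)/2}$. By \eqref{eq:Qc},
\begin{equation}\label{eq:decay}
Q(t)\le\Xi\,t^{\delta(d+2-\beta)/2-1}=\Xi\,t^{(d+2)\delta-2}.
\end{equation}

We pass from $Q$ to $E_+$. Let $s=t/2$. If $k\le N(s)$ and $x_k(t)\ge0$, then $x_k(t)-x_k(s)\ge-R(s)$. This implies
$$|\omega_k(s)|\le\frac{R(s)}s+\frac1s\int_s^t|v_k(\tau)-\omega_k(s)|\,d\tau .$$
Using \eqref{eq:Qb} twice, we obtain
$$E_+(t)\le J(t)+\|v(t)-\omega(s)\|^2+\sum_{k:\,x_k(t)\ge0}m_k\omega_k(s)^2\le7Q(s)+\frac{C(N(s)+1)^dR(s)^2}{s^2}.$$
Both terms are at most $\Xi t^{(d+2)\delta-2}$.

The lower bound on $R$ follows from $pt=\sum_km_k(x_k-a_k)\le C(N+1)^dR$ and $R/N\to1$. Lemma \ref{lem:freeze} gives the statements on collisions and final velocities. Finally, \eqref{eq:Qa} and \eqref{eq:decay} show that $\omega(t)$ converges in norm and that $\|v(t)-\omega(t)\|\to0$. Therefore $\frac12\|v^\infty\|^2=\lim(E-Q(t))=E$.
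\end{proof}

\subsection{Proof of Theorem \ref{thm:elastic}}
Part (i) is \eqref{eq:lower}, and part (ii) is Lemma \ref{lem:freeze}. For (iii), let $\theta=(M-m)/(M+m)\in(0,3/7]$. A heavy particle of velocity $V$ and a light one of velocity $v$ leave a collision with velocities
\begin{equation}\label{eq:HL}
V'=\theta V+(1-\theta)v,\qquad v'=(1+\theta)V-\theta v .
\end{equation}

A {\em chain} is a finite alternating system, beginning and ending with a heavy particle, whose motion has no multiple collision. Its leftmost particle starts with velocity $1$ and the others start at rest. The {\em recoil} of the chain is minus the final velocity of its leftmost particle. By (F1), a small change of the gaps preserves the sequence of collisions, and hence the recoil.

We claim that some chain has recoil greater than $\theta/(1-\theta)$. Suppose instead that the supremum $\bar\chi$ of all recoils is at most $\theta/(1-\theta)$. In a chain of three particles, the third collision gives the leftmost particle the velocity $-\chi_1$, where
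$$\chi_1=\theta(1-\theta-\theta^2)>0.$$
Later collisions only lower this velocity, so $\bar\chi>0$.

Take a chain with recoil $\chi>0$. Place its leftmost particle $H'$ at the origin and multiply its gaps by a small factor $s$. Add a light particle $P$ at $-1$ and a heavy particle $H$ at $-2$. Start $H$ with velocity $1$ and all others at rest. By \eqref{eq:HL}, the following events occur in order.
\begin{enumerate}
\item $H$ hits $P$. Their velocities become $\theta$ and $1+\theta$.
\item $P$ hits $H'$. Their velocities become $-\theta(1+\theta)$ and $1-\theta^2$.
\item The old chain completes its collisions in a time $O(s)$, and the velocity of $H'$ decreases to $-(1-\theta^2)\chi$. Since $\chi\le\theta/(1-\theta)$, it does not catch $P$.
\item $P$ meets $H$. The velocity of $H$ becomes $-\chi_1$ and that of $P$ becomes $\theta(1+\theta)^2$.
\item $P$ meets $H'$ and leaves with velocity $-\ell$, where
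$$\ell=(1+\theta)(1-\theta^2)\chi+\theta^2(1+\theta)^2 .$$
\end{enumerate}
These events are stable under small changes of the gaps. By (F2) we may therefore assume that the new system is a chain.

Further collisions with $H'$ only push $P$ to the left. If $\ell>\chi_1$, then $P$ catches $H$ and lowers its velocity to at most $-\theta\chi_1-(1-\theta)\ell$. If $\ell\le\chi_1$, this bound holds already. The new recoil is thus at least
$$\theta\chi_1+(1-\theta)\ell=(1-\theta^2)^2\chi+\theta^2(2-2\theta^2-\theta^3).$$
Letting $\chi$ tend to $\bar\chi$ and using $\theta\le3/7$, we get
$$\bar\chi\ge1-\frac{\theta^2+\theta^3}{2-\theta^2}>\frac34\ge\frac\theta{1-\theta}.$$
This contradiction proves the claim.

Choose a chain of $n$ particles with recoil $\chi>\theta/(1-\theta)$. In the splash, the first collision gives particles $0$ and $1$ the velocities $-\theta$ and $1-\theta$. With positive probability, $g_2,\dots,g_n$ are close to the gaps of the chain, and $g_{n+1}$ is so large that the chain completes its collisions before reaching particle $n+1$. If particle $0$ had no second collision on this event, particle $1$ would eventually have velocity at most $-(1-\theta)\chi<-\theta$. It would then overtake particle $0$, which is impossible. \qed

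\section{Extension and outlook}\label{sec:ext}
The proof of Proposition \ref{prop:density} uses the collision rule only through conservation of momentum and \eqref{eq:noise}. In particular, the noise may fade with distance. If particle $k$ has amplitude $\eps_{|k|}$, with $\eps_n$ nonincreasing, then \eqref{eq:density} holds with $\eps_n$ in place of $\eps$. For $\eps_n=n^{-o(1)}$, Steps 1 and 2 of the proof of Theorem \ref{thm:blast}, together with \eqref{eq:lower}, give $N(t)=t^{\alpha+o(1)}$.

We have not proved the Sedov upper bound or total reflection for $\eps=0$. In that case the velocities take countably many values and there is no phase-space density to estimate. Any proof must also use the particular masses. By Theorem \ref{thm:elastic}(ii), conjecture (C1) would follow from the much weaker statement $\liminf R_+(t)/t=0$. Conjecture (C2) is not decided here for mass ratios between $1/3$ and $2/5$.

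With noise, the limiting profile, the exact splash exponent and an upper bound on the number of collisions remain open. So does the cascade of hard spheres in higher dimensions, where one must also control the shape of the front.

\end{document}
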